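\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\DeclareMathOperator{\sech}{sech}

\title{Existence and nonexistence of action ground-states for the nonlinear Schr\"odinger equation on finite metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider action ground-states (bound-states of least action) of the focusing nonlinear Schr\"odinger equation with exponent $p>2$ on metric graphs with finitely many edges. First, we prove that the action has finitely many critical values below any level, so that an action ground-state exists as soon as a bound-state does. Second, we show that every single-knot graph has a positive bound-state, and hence an action ground-state. This removes both hypotheses from the existence theorem of Agostinho, Correia and Tavares and proves their conjecture. Finally, we show that bound-states need not exist on general graphs: for every $p>2$ there is a finite tree with no positive bound-state, and for $p$ close to $2$ there is one with no bound-state at all.

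The proofs use o-minimality, a shooting argument, a reduction to a degenerate discrete problem and a measure estimate on the lengths of the edges.
\end{abstract}

\section{Introduction}

\subsection{Motivation and setting of the problem}

Let $\G$ be a \emph{finite} metric graph, by which we mean a connected metric graph with finitely many edges, each of them a compact interval or a half-line. Given $p>2$, a \emph{bound-state} is a nonzero real-valued solution of
\begin{equation}\label{eq:nls}
-u''+u=|u|^{p-2}u,\qquad u\in H^1(\G),
\end{equation}
with Kirchhoff conditions: $u$ is continuous and its outgoing derivatives add up to zero at each vertex. Equivalently, it is a nonzero critical point of the action
\[
S(u)=\frac12\int_\G |u'|^2+|u|^2\,dx-\frac1p\int_\G|u|^p\,dx.
\]
Following \cite{ACT}, we call \emph{action ground-state} a bound-state which achieves
\[
\mathcal S_\G=\inf\{S(u): u\text{ is a bound-state}\}.
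\]
In \cite{DDGS}, the same objects are called least action solutions.

If $S$ has a minimizer on the Nehari manifold, that minimizer is an action ground-state. On noncompact graphs, however, topological and metric obstructions often prevent such minimizers from existing; see \cite{DDGST}, and \cite{AST} for the problem with prescribed mass. Two questions then remain. Are there any bound-states? If so, is $\mathcal S_\G$ achieved?

For the first question, positive answers are known on specific graphs (see, for instance, \cite{ACT-T,ACT,NRS}) and on graphs with sufficiently long edges \cite{ASTmult,BMP,DDGS}. For the second, De Coster, Dovetta, Galant and Serra \cite{DDGS} showed that the answer can be negative when there are infinitely many edges.

The closest work to ours is that of Agostinho, Correia and Tavares \cite{ACT} on \emph{single-knot graphs}, in which $H\ge1$ half-lines and any number of pendants and loops meet at one vertex. They prove that such a graph has an action ground-state under two hypotheses: a bound-state exists, and the lengths $\ell_\kappa$ of the compact edges satisfy
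\begin{equation}\label{eq:tanh}
\sum_{\kappa\text{ pendant}}\tanh\ell_\kappa+2\sum_{\kappa\text{ loop}}\tanh\frac{\ell_\kappa}{2}\neq H-2n,\qquad n=0,\dots,\lfloor H/2\rfloor .
\end{equation}
They dispense with both hypotheses for regular graphs (all pendants of length $\ell$, all loops of length $2\ell$), and they conjecture that \eqref{eq:tanh} is never needed.

\subsection{Description of the main results}

Our first result proves this conjecture, for all finite graphs.

\begin{theorem}\label{thm:levels}
Let $\G$ be a finite metric graph and $p>2$. For every $\Lambda>0$, the set
\[
\{S(u): u\text{ is a bound-state and } S(u)\le\Lambda\}
\]
is finite. In particular, $\G$ has an action ground-state if and only if it has a bound-state.
\end{theorem}

\begin{remark}
It follows that \emph{every} nonempty family of bound-states, such as the positive or the sign-changing ones, has an element of least action. The number of bound-states below a given level may be infinite, as the translates of the soliton on $\R$ show.
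\end{remark}

On single-knot graphs, the remaining hypothesis always holds. We denote the soliton by
\[
\varphi(x)=\Big(\frac p2\Big)^{\frac1{p-2}}\sech^{\frac2{p-2}}\Big(\frac{p-2}{2}x\Big).
\]

\begin{theorem}\label{thm:knot}
Let $\G$ be a single-knot graph with $H$ half-lines and let $p>2$. Given integers $H^+\ge H^-\ge0$ with $H^++H^-=H$, there exist $y\ge0$ and a positive bound-state equal to $\varphi(\cdot+y)$ on $H^+$ half-lines and to $\varphi(\cdot-y)$ on the others. Consequently, every single-knot graph has an action ground-state.
\end{theorem}

In view of these results, one may expect that every finite graph has an action ground-state. This is false.

\begin{theorem}\label{thm:non}
The following holds.
\begin{enumerate}
\item For every $p>2$, there is a finite metric tree which has action ground-states, but on which every bound-state changes sign.
\item There are $p_0>2$ and a finite tree such that, for every $p\in(2,p_0)$, problem \eqref{eq:nls} has no bound-state when the lengths of the compact edges belong to a certain set of positive Lebesgue measure (depending on $p$).
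\end{enumerate}
In both cases, the tree has ten half-lines and ten vertices of degree larger than one.
\end{theorem}

Absence of bound-states was known for a different model, in which the nonlinearity acts only on the compact edges \cite{ST}. For \eqref{eq:nls} with Kirchhoff conditions, we know of no earlier example of a finite graph without positive bound-states.

\begin{remark}
We do not compute $p_0$. Whether a finite graph with no bound-state at all exists for \emph{every} $p>2$ remains open.
\end{remark}

\begin{remark}
In contrast with \cite{ACT}, we do not try to prevent minimizing sequences from escaping to infinity. We show instead that the Cauchy data of uniformly bounded solutions form a set definable in an o-minimal structure. It is well known that definable $C^1$ functions have finitely many critical values; see \cite{Kurdyka} for their critical point theory and \cite{Colbrook} for a recent application to $p$-spectra of discrete graphs. What has to be proved here is that the \emph{flow} of the equation is definable, although the nonlinearity need not be analytic at zero.
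\end{remark}

\subsection{Applications}

\paragraph{Example 1 (resonant forks).} Take one half-line and two pendants, with $\ell_1\ne\ell_2$ and $\tanh\ell_1+\tanh\ell_2=1$. This graph is not regular and violates \eqref{eq:tanh}. By Theorem \ref{thm:knot}, it has an action ground-state.

\paragraph{Example 2 (graphs with an elementary bound-state).} If each vertex carries an even number of half-lines, then the function equal to $1$ on the compact edges extends, by solitons on pairs of half-lines, to a bound-state. If $\G$ has a loop, one full period of a sign-changing periodic solution, extended by zero, is a bound-state. By Theorem \ref{thm:levels}, all finite graphs of either kind have action ground-states.

\paragraph{Example 3 (the alternatives of \cite{DDGS}).} The alternatives A2 and B2 of \cite{DDGS} are the two in which $\mathcal S_\G$ is not achieved. By Theorem \ref{thm:levels}, they occur on a finite graph only in the degenerate form $\mathcal S_\G=+\infty$. By Theorem \ref{thm:non}, this form does occur.

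\subsection{Structure of the paper}

Theorems \ref{thm:levels}, \ref{thm:knot} and \ref{thm:non} are proved in Sections \ref{sec:levels}, \ref{sec:knot} and \ref{sec:non}, respectively. Throughout, $\kappa$ denotes a compact edge, identified with $[0,\ell_\kappa]$, and $h$ a half-line, identified with $[0,\infty)$. We write $\Kcal$ for the union of the compact edges and $u_e$ for the restriction of $u$ to an edge $e$.

\section{Finiteness of the set of action levels}\label{sec:levels}

Set $f(z)=\frac12z^2-\frac1p|z|^p$. On each edge, the equation reads $u''=f'(u)$. Its solutions are global and conserve $(u')^2-2f(u)$. A solution belongs to $H^1(0,\infty)$ if and only if
\begin{equation}\label{eq:halfline}
u'(0)^2=2f(u(0)),
\end{equation}
in which case $u=0$ or $u=\pm\varphi(\cdot+y)$ for some $y\in\R$.

\subsection{Preliminaries: definable sets}

We say that a subset of some $\R^n$ is \emph{definable} if it is definable in the structure $\R_{\rm an,exp}$. The definable sets form the smallest family which is closed under finite unions, complements, products and coordinate projections, and which contains:
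\begin{itemize}
\item the semialgebraic sets and the graph of $\exp$;
\item the graphs of the restrictions to compact boxes of functions that are real-analytic near those boxes.
\end{itemize}
A map is definable if its graph is. Any set described by a first-order formula involving definable sets and maps is definable. For example, $t\mapsto|t|^r$ is definable for every $r>0$, and so are compositions of definable maps.

We need only the following consequence of o-minimality and analytic cell decomposition.

\begin{theorem}[\cite{DM}; see also \cite{DMM}]\label{thm:cells}
Every definable subset of $\R^n$ is a finite union of connected real-analytic submanifolds of $\R^n$.
\end{theorem}

\subsection{Definability of the flow and proof of Theorem \ref{thm:levels}}

Let $\Phi^x:(u(0),u'(0))\mapsto(u(x),u'(x))$ be the flow of $u''=f'(u)$.

\begin{lemma}\label{lem:flow}
For all $\ell,R>0$, the restriction of $\Phi^\ell$ to the disc $\{|\zeta|\le R\}$ is definable.
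\end{lemma}

\begin{proof}
For $\epsilon\ge0$, let $\Psi^x_\epsilon$ be the flow of $w''=w-\epsilon|w|^{p-2}w$. It is global, it is jointly continuous in all its variables, and it preserves $\R^2\setminus\{0\}$. We have $\Phi^\ell(0)=0$ and, by scaling,
\begin{equation}\label{eq:scale}
\Phi^\ell(\zeta)=|\zeta|\,\Psi^\ell_{|\zeta|^{p-2}}\big(\zeta/|\zeta|\big),\qquad\zeta\ne0 .
\end{equation}

\noindent\textit{Step 1. Short times.} Fix $\zeta_0=(a_0,b_0)\neq0$ and $\epsilon_0\ge0$. We claim that $(x,\zeta,\epsilon)\mapsto\Psi^x_\epsilon(\zeta)$ is definable on a small box centered at $(0,\zeta_0,\epsilon_0)$, intersected with $\{\epsilon\ge0\}$. If $a_0\neq0$, the vector field is analytic near $(\zeta_0,\epsilon_0)$, hence so is the local flow, and the claim follows.

Let $a_0=0$. As the equation is odd, we may assume $b_0>0$. For $\zeta=(a,b)$, the quantity $E=b^2-a^2+\frac{2\epsilon}p|a|^p$ is a definable function of $(\zeta,\epsilon)$. The function
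\[
B(E,X,Y)=\int_0^1\big(E+Xs^2-Ys^p\big)^{-1/2}\,ds
\]
is analytic near $(b_0^2,0,0)$. Therefore, for $\eta>0$ small, $|w|\le\eta$ and $(\zeta,\epsilon)$ near $(\zeta_0,\epsilon_0)$, the function
\[
\Theta(w,\zeta,\epsilon):=\int_0^w\Big(E+t^2-\frac{2\epsilon}p|t|^p\Big)^{-1/2}dt=w\,B\Big(E,w^2,\frac{2\epsilon}p|w|^p\Big)
\]
is definable, and it is strictly increasing in $w$. On a small enough box, the solution with data $\zeta$ satisfies $|w(x)|<\eta$ and
\[
w'(x)=\Big(E+w(x)^2-\frac{2\epsilon}p|w(x)|^p\Big)^{1/2}.
\]
Thus $w(x)$ is the unique $w\in[-\eta,\eta]$ such that $\Theta(w,\zeta,\epsilon)-\Theta(a,\zeta,\epsilon)=x$. This shows that $w(x)$ and $w'(x)$ are definable functions of $(x,\zeta,\epsilon)$.

\smallbreak
\noindent\textit{Step 2. Conclusion.} The set
\[
\big\{(\Psi^x_\epsilon(\zeta),\epsilon):0\le x\le\ell,\ |\zeta|=1,\ 0\le\epsilon\le R^{p-2}\big\}
\]
is a compact subset of $(\R^2\setminus\{0\})\times[0,\infty)$. By Step 1, for some large integer $n$ it is contained in a finite union of boxes on which $(\zeta,\epsilon)\mapsto(\Psi_\epsilon^{\ell/n}(\zeta),\epsilon)$ is definable. Composing this map $n$ times, we see that $\Psi^\ell_\epsilon(\zeta)$ is definable on $\{|\zeta|=1\}\times[0,R^{p-2}]$. The result follows from \eqref{eq:scale}.
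\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levels}]
A bound-state satisfies $S(u)=(\frac12-\frac1p)\|u\|_{H^1}^2$. Hence $S(u)\le\Lambda$ gives a uniform bound on $u$, then on $u''$ by the equation, and so on $u'$. In particular, there is $R=R(\G,p,\Lambda)$ such that the Cauchy data $\zeta_e=(a_e,b_e)=(u_e(0),u_e'(0))$ satisfy $|\zeta_e|\le R$ on every edge $e$.

Let $\mathcal Z$ be the set of all $\zeta=(\zeta_e)_e$, with $|\zeta_e|\le R$, that are the Cauchy data of a solution $u^\zeta$ of \eqref{eq:nls}. It is described by the equations $b_h^2=2f(a_h)$ and by the vertex conditions. The latter are finitely many linear relations among the components of the vectors $\zeta_e$ and $\Phi^{\ell_\kappa}(\zeta_\kappa)$. By Lemma \ref{lem:flow}, $\mathcal Z$ is definable. Split $\mathcal Z$ according to whether each $a_h$ is positive, zero or negative, and apply Theorem \ref{thm:cells} to each piece. Then $\mathcal Z$ is a finite union of connected submanifolds $N$, on each of which every $a_h$ has a constant sign in $\{+,0,-\}$.

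We claim that $\zeta\mapsto u^\zeta$ is of class $C^1$ from $N$ to $H^1(\G)$. It suffices to check this on each edge. On compact edges, it is the $C^1$ dependence on initial data, since $f'\in C^1(\R)$. If $a_h=0$ on $N$, then $u_h^\zeta=0$. If $a_h>0$ on $N$, note that $y\mapsto(\varphi(y),\varphi'(y))$ is a diffeomorphism from $\R$ onto the regular curve $\{b^2=2f(a),\ a>0\}$. Hence $u^\zeta_h=\varphi(\cdot+y(\zeta))$ with $y\in C^1(N)$, and $y\mapsto\varphi(\cdot+y)$ is $C^1$ with values in $H^1$ because $\varphi\in H^2(\R)$. The case $a_h<0$ is symmetric.

Since $S\in C^1(H^1(\G))$ and $S'(u^\zeta)=0$, the function $\zeta\mapsto S(u^\zeta)$ has zero differential on $N$, and is therefore constant there. So $S$ takes finitely many values on the bound-states with $S(u)\le\Lambda$. If there is a bound-state $u_0$, the choice $\Lambda=S(u_0)$ shows that $\mathcal S_\G$ is achieved.
\end{proof}

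\section{Positive bound-states on single-knot graphs}\label{sec:knot}

For $w\ge0$, let $U(\cdot\,;w)$ be the (even) solution of $U''=f'(U)$ with $U(0)=w$ and $U'(0)=0$. Given $l>0$, set
\[
Z(w)=U(l;w),\qquad J(w)=-U'(l;w).
\]
On a pendant of length $l$, these are the value and the outgoing derivative, at the base, of the solution which equals $w$ at the tip. Note that $Z(0)=J(0)=J(1)=0$ and $Z(1)=1$. Item 2 below is a one-dimensional form of the classical description of minimal solutions for convex nonlinearities \cite{CR}.

\begin{lemma}\label{lem:pendant}
There exist $\beta>\varphi(0)$ and $\alpha\in(0,\beta)$ such that:
\begin{enumerate}
\item $U(\cdot\,;w)>0$ on $[0,l]$ for $0<w<\beta$, and $Z(\beta)=0<J(\beta)$;
\item $Z$ is strictly increasing on $[0,\alpha]$, and $z^*:=Z(\alpha)=\max_{[0,\beta]}Z\ge1$;
\item the inverse $\omega:[0,z^*]\to[0,\alpha]$ of $Z|_{[0,\alpha]}$ satisfies $J(\omega(1))\le0$;
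\item if $w\in[0,\beta]$ and $Z(w)\ge\varphi(0)$, then $J(w)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $0<w\le\varphi(0)$, the orbit lies on or inside the homoclinic one, and $U>0$ on $\R$. For $w>\varphi(0)$, the function $U$ has a first positive zero
\[
x_0(w)=\int_0^1\Big(\frac2pw^{p-2}(1-s^p)-(1-s^2)\Big)^{-1/2}ds,
\]
and $U'<0$ on $(0,x_0(w)]$. The function $x_0$ decreases continuously from $+\infty$ to $0$, and we define $\beta$ by $x_0(\beta)=l$.

2. The function $\xi=\partial_wU$ solves $\xi''=f''(U)\xi$ with $\xi(0)=1$ and $\xi'(0)=0$. It equals $\cosh x$ when $w=0$. By Rolle's theorem, $\xi(l;w)=Z'(w)$ vanishes for some $w\in(0,\beta)$. Let $\alpha\in(0,\beta)$ be the least $w$ for which $\xi(\cdot\,;w)$ has a zero in $[0,l]$. Then $Z'>0$ on $[0,\alpha)$, and $\xi_\alpha:=\xi(\cdot\,;\alpha)\ge0$ on $[0,l]$. The zeros of $\xi_\alpha$ are simple, so $\xi_\alpha>0$ on $[0,l)$, $\xi_\alpha(l)=0$ and $\xi_\alpha'(l)<0$.

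Given $w\in[0,\beta]$, let $D=U(\cdot\,;w)-U(\cdot\,;\alpha)$. Since $f'$ is concave on $[0,\infty)$, we have $D''\le f''(U(\cdot\,;\alpha))D$ on $[0,l]$. Hence
\[
0\ge\int_0^l\big(D''\xi_\alpha-D\xi_\alpha''\big)\,dx=-D(l)\,\xi_\alpha'(l),
\]
that is, $Z(w)\le Z(\alpha)$. The choice $w=1$ gives $z^*\ge1$.

3. If $\alpha\ge1$, then $\omega(1)=1$ and $J(1)=0$. Otherwise, $w=\omega(1)\in(0,1)$. Then $U'$ solves the same linear equation as $\xi$, with $U'(0)=0$ and $U''(0)=f'(w)>0$. As $\xi>0$ on $[0,l)$, Sturm's separation theorem gives $U'>0$ on $(0,l]$.

4. Here $w>0$ and $f(w)=f(Z(w))-\frac12J(w)^2\le0$. Thus $\varphi(0)\le w\le\beta$, and $U'<0$ on $(0,l]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knot}]
Let $j=H^+-H^-$. Set $(l_\kappa,\nu_\kappa)=(\ell_\kappa,1)$ if $\kappa$ is a pendant, and $(l_\kappa,\nu_\kappa)=(\ell_\kappa/2,2)$ if it is a loop. We add the subscript $\kappa$ to the objects of Lemma \ref{lem:pendant} for $l=l_\kappa$.

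It suffices to find $z\in(0,\varphi(0)]$ and $w_\kappa\in(0,\beta_\kappa)$ such that
\begin{equation}\label{eq:match}
Z_\kappa(w_\kappa)=z\ \text{ for all }\kappa,\qquad\sum_\kappa\nu_\kappa J_\kappa(w_\kappa)=j\sqrt{2f(z)}.
\end{equation}
Indeed, place the central vertex at $x=0$ on each edge and take $y\ge0$ with $\varphi(y)=z$. Put $u_\kappa(x)=U(l_\kappa-x;w_\kappa)$, and define $u$ on the half-lines as in the statement. Then $u$ is positive, and \eqref{eq:match} are the Kirchhoff conditions at the central vertex.

If there are no compact edges, take $z=\varphi(0)$. If $j=0$, take $z=w_\kappa=1$. In the remaining case, choose an edge $\kappa_0$ for which $z^*_{\kappa}$ is smallest. For $w\in[1,\beta_{\kappa_0}]$, define
\[
z=Z_{\kappa_0}(w),\qquad w_{\kappa_0}=w,\qquad w_\kappa=\omega_\kappa(z)\ \text{ for }\kappa\ne\kappa_0.
\]
These are well-defined continuous functions of $w$, because $0\le z\le z^*_{\kappa_0}\le z^*_\kappa$. Consider
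\[
\Delta(w)=\sum_\kappa\nu_\kappa J_\kappa(w_\kappa)-j\sqrt{2\max\{f(z),0\}}.
\]
At $w=1$ we have $z=1$, and item 3 of Lemma \ref{lem:pendant} gives $\Delta(1)<0$. At $w=\beta_{\kappa_0}$ we have $z=0$ and $w_\kappa=0$ for $\kappa\ne\kappa_0$, and item 1 gives $\Delta(\beta_{\kappa_0})>0$. Hence $\Delta(w)=0$ for some $w\in(1,\beta_{\kappa_0})$, where $z>0$. Moreover $z<\varphi(0)$, since otherwise item 4 would give $\Delta(w)>0$. This proves \eqref{eq:match}. The existence of an action ground-state now follows from Theorem \ref{thm:levels}.
\end{proof}

\section{Finite graphs without bound-states}\label{sec:non}

The idea of the construction is as follows. A large bunch of short pendants behaves like a point mass. If these masses are large, bounded solutions are governed by a discrete equation, in which the half-lines appear as small forcing terms. We arrange that the constant solution $1$ of this equation is degenerate, and that the forcing destroys it for every choice of signs. All other nonzero discrete solutions are too large to be continued along the half-lines. Solutions of large amplitude require a separate argument.

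\subsection{Preliminaries: rescaling and a discrete problem}

Multiplying all lengths by $\sqrt{p-2}$ turns \eqref{eq:nls} into
\begin{equation}\label{eq:resc}
-u''=g(u),\qquad g(s)=s\,q(|s|),\qquad q(s)=\frac{s^{p-2}-1}{p-2}.
\end{equation}
It is enough to prove Theorem \ref{thm:non} for \eqref{eq:resc}, and in this section bound-states refer to that equation. As is customary in the limit $p\to2$ (see \cite{BBGV}), we set $q=\log$ for $p=2$, with $g(0)=0$. Then $g$ is jointly continuous in $(p,s)\in[2,\infty)\times\R$, and $q$ is nondecreasing in $p$. In particular, $q\ge\log$.

Fix $\bar p>2$. The following facts hold uniformly for $p\in[2,\bar p]$. Since $g'(s)=1+(p-1)q(|s|)$ is bounded in $L^2_{\rm loc}(\R)$, the function $g$ is $\frac12$-H\"older on bounded sets. It is strictly convex on $[0,\infty)$, and $\rho(s):=g(s)-(s-1)$ satisfies
\begin{equation}\label{eq:rho}
\rho>0\ \text{ on }[0,\infty)\setminus\{1\},\qquad\rho(s)=\frac{p-1}2(s-1)^2+O(|s-1|^3)\ \text{ as }s\to1.
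\end{equation}
Define $A\in(1,2)$ by $q(A)=\frac12$, and set
\[
G(s)=\int_0^sg=\frac{s^2}{2p}\big(2q(|s|)-1\big),\qquad\gamma(s)=\sqrt{-2G(s)}\ \text{ for }|s|\le A.
\]
By \eqref{eq:halfline}, a bound-state satisfies, on each half-line,
\begin{equation}\label{eq:half2}
|u_h(0)|\le A<2,\qquad|u_h'(0)|=\gamma(u_h(0))\le\gamma(1)=p^{-1/2}.
\end{equation}

We now introduce the discrete problem. Consider the masses and symmetric weights
\[
(m_1,\dots,m_5)=(1,1,7,3,1),\qquad c_{12}=c_{23}=c_{25}=1,\qquad c_{34}=2,
\]
with $c_{ij}=0$ for all other pairs $\{i,j\}$. Define $F:\R^5\to\R^5$ by
\[
F_i(z)=\sum_jc_{ij}(z_i-z_j)-m_i\,g(z_i),
\]
and write $\mathbf 1=(1,\dots,1)$. The numbers are chosen so that, near $\mathbf 1$, the values of $F$ avoid both directions of the fifth axis.

\begin{lemma}\label{lem:discrete}
Let $p\in[2,\bar p]$.
\begin{enumerate}
\item The only zeros of $F$ in $[-1,1]^5$ are $0$ and $\pm\mathbf 1$.
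\item There exist $\eta,C>0$, depending only on $\bar p$, such that
\[
|z-\mathbf 1|^2+|F_5(z)|\le C\sum_{i=1}^4|F_i(z)|\qquad\text{whenever }|z-\mathbf 1|\le\eta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. At a zero of $F$, we have $\sum_{i<j}c_{ij}(z_i-z_j)^2=\sum_im_iz_ig(z_i)$. The claim follows because $sg(s)<0$ for $0<|s|<1$ and $g(0)=g(\pm1)=0$.

2. With $w=z-\mathbf 1$ and $\rho_i=\rho(z_i)$, we have
\begin{gather*}
F_1=-w_2-\rho_1,\qquad F_2=2w_2-w_1-w_3-w_5-\rho_2,\qquad F_5=-w_2-\rho_5,\\
F_3=-w_2-4w_3-2w_4-7\rho_3,\qquad F_4=-2w_3-w_4-3\rho_4.
\end{gather*}
Since $F_5=F_1+O(|w|^2)$, it is enough to estimate $|w|^2$. If the estimate fails, there is a sequence of exponents in $[2,\bar p]$ and of vectors $0\ne w\to0$ along which $F_i=o(|w|^2)$ for $i\le4$ and $w/|w|\to\xi$. Dividing $F_1$, $F_4$ and $F_2$ by $|w|$, we get
\[
\xi_2=0,\qquad\xi_4=-2\xi_3,\qquad\xi_5=-\xi_1-\xi_3.
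\]
On the other hand, $F_3-2F_4-F_1=\rho_1-7\rho_3+6\rho_4$. Dividing by $|w|^2$ and using \eqref{eq:rho},
\[
0=\xi_1^2-7\xi_3^2+6\xi_4^2=\xi_1^2+17\xi_3^2.
\]
Thus $\xi=0$, which contradicts $|\xi|=1$.
\end{proof}

\begin{definition}[The tree $\G_M$]
Let $M\ge7$ be an integer, $\mu_1=\dots=\mu_4=M$ and $\mu_5=M^2$. The tree $\G_M$ has ten \emph{knots} $v_i,v_i'$ $(1\le i\le5)$, to which we assign the masses $m(v_i)=m_iM^6$ and $m(v'_i)=\mu_i$. Its edges, and the \emph{nominal lengths} $\ell^0_\kappa$ of the compact ones, are as follows (see Figure \ref{fig:tree}):
\begin{itemize}
\item a \emph{link} between $v_i$ and $v_j$, of nominal length $1/(c_{ij}M^6)$, whenever $c_{ij}\neq0$;
\item a link between $v_i$ and $v_i'$, of nominal length $1/\mu_i$;
\item at each knot $v$, one half-line and $m(v)M^7$ pendants of nominal length $M^{-7}$.
\end{itemize}
A choice of lengths is \emph{admissible} if $\ell_\kappa^0\le\ell_\kappa\le(1+M^{-7})\ell_\kappa^0$ for every compact edge $\kappa$.
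\end{definition}

Each knot has at most four links, at least $M^8$ pendants, and at most $8M^{13}$ edges in total. By \eqref{eq:half2}, a bound-state satisfies $|u|<2$ at every knot.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[k/.style={circle,fill,inner sep=2pt}]
\node[k,label=below:$v_1$] (1) at (0,0) {};
\node[k,label=below left:$v_2$] (2) at (2.6,0) {};
\node[k,label=below:$v_3$] (3) at (5.2,0) {};
\node[k,label=below:$v_4$] (4) at (7.8,0) {};
\node[k,label=left:$v_5$] (5) at (2.6,-1.4) {};
\node[k,label=right:$v_5'$] (s5) at (5.2,-1.4) {};
\foreach \i/\x in {1/0,2/2.6,3/5.2,4/7.8}{
\node[k,label=above:$v_{\i}'$] (s\i) at (\x,1.6) {};
\draw (\i) -- node[right,pos=0.6]{\small $M^{-1}$} (s\i);}
\draw (1) -- node[above]{\small $M^{-6}$} (2);
\draw (2) -- node[above]{\small $M^{-6}$} (3);
\draw (3) -- node[above]{\small $M^{-6}/2$} (4);
\draw (2) -- node[right]{\small $M^{-6}$} (5);
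\draw (5) -- node[below]{\small $M^{-2}$} (s5);
\end{tikzpicture}
\caption{The knots and links of $\G_M$, with their nominal lengths. Half-lines and pendants are not drawn.}\label{fig:tree}
\end{figure}

\subsection{Nonexistence of bound-states of moderate amplitude}

\begin{proposition}\label{prop:bounded}
Given $\bar p>2$, there is $M_0$ such that, for $M\ge M_0$, $p\in(2,\bar p]$ and any admissible lengths, $\G_M$ has no bound-state with $\|u\|_{L^\infty(\Kcal)}\le60$.
\end{proposition}

\begin{proof}
Suppose that such bound-states $u$ exist along a sequence $M\to\infty$, with exponents and lengths depending on $M$. Write $z_i=u(v_i)$ and $s_i=u(v_i')$. Up to a subsequence, $p\to p_*\in[2,\bar p]$, $z\to z^*$ and $s\to s^*$. All implicit constants depend only on $\bar p$.

\smallbreak
\noindent\textit{Step 1. Reduction to the discrete problem.} We have $u''=O(1)$ on $\Kcal$. Fix a knot $v$ and place it at $x=0$ on its edges. On a link $\kappa$ from $v$ to $\tilde v$, since $M\le1/\ell^0_\kappa\le2M^6$,
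\[
u_\kappa'(0)=\frac{u(\tilde v)-u(v)}{\ell_\kappa}+O(\ell_\kappa)=\frac{u(\tilde v)-u(v)}{\ell^0_\kappa}+O(M^{-1}).
\]
On a pendant, $u_\kappa'(\ell_\kappa)=0$, so that $u_\kappa=u(v)+O(M^{-14})$. By the H\"older continuity of $g$,
\[
u_\kappa'(0)=\int_0^{\ell_\kappa}g(u_\kappa)\,dx=M^{-7}\big(g(u(v))+O(M^{-7})\big).
\]
The pendants at $v$ thus contribute $m(v)g(u(v))+O(M^{-1})$ to the Kirchhoff condition. By \eqref{eq:half2}, the conditions at $v_i$ and $v'_i$ become
\begin{align}
M^6F_i(z)&=\mu_i(s_i-z_i)+O(1),\label{eq:base}\\
\mu_i\big(s_i-g(s_i)-z_i\big)&=\pm\gamma(s_i)+O(M^{-1}).\label{eq:sat}
\end{align}

\noindent\textit{Step 2. The limit is constant.} With the exponent $p_*$, we obtain $F(z^*)=0$, $|s_i^*|\le A$ and $z_i^*=s_i^*-g(s_i^*)$. For $0\le t\le A$,
\[
t/2\le t-g(t)=1-\rho(t)\le1,
\]
and the last inequality is strict unless $t=1$. As $g$ is odd, this gives $z^*\in[-1,1]^5$. By Lemma \ref{lem:discrete}, $z^*\in\{0,\pm\mathbf 1\}$, and the same inequalities then give $s^*=z^*$.

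\smallbreak
\noindent\textit{Step 3. The limit is not $0$.} If $z^*=s^*=0$, then $\delta:=\|u\|_{L^\infty(\Kcal)}\le\frac12$ for large $M$. Also $\delta>0$, since otherwise \eqref{eq:half2} would give $u\equiv0$. As $q<0$ on $(0,1)$, the function $|u|$ is convex on each compact edge. On a pendant it is therefore nonincreasing, because $u'$ vanishes at the tip. Up to a change of sign, it follows that $u(v)=\delta$ at some knot $v$. The outgoing derivatives along the links at $v$ are nonpositive.

Let $\tau=\sqrt{-q(\delta)}$, and note that $\tau\ge\tau_0$ for some $\tau_0=\tau_0(\bar p)>0$. On a pendant at $v$ we have $0\le u_\kappa\le\delta$, hence $u_\kappa''\ge\tau^2u_\kappa$. Multiplying by $\cosh(\tau(\ell_\kappa-x))$ and integrating gives $-u_\kappa'(0)\ge\tau\delta\tanh(\tau\ell_\kappa)$. The Kirchhoff condition at $v$ then yields
\[
M^8\tanh(\tau_0M^{-7})\le\frac{\gamma(\delta)}{\tau\delta}=\sqrt{\frac{2+\tau^{-2}}p}\le\sqrt{1+\tau_0^{-2}},
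\]
which is false for large $M$.

\smallbreak
\noindent\textit{Step 4. The limit is not $\pm\mathbf 1$.} We may assume $z^*=s^*=\mathbf 1$. By \eqref{eq:base}, $F_i(z)=O(M^{-5})$ for $i\le4$. Lemma \ref{lem:discrete} gives $|z-\mathbf 1|=O(M^{-5/2})$, so $\mu_i(z_i-1)\to0$ for all $i\le5$. The left-hand side of \eqref{eq:sat} equals $\mu_i(1-z_i-\rho(s_i))$, and $\rho(s_i)\ge0$. Therefore
\[
\mu_i\,\rho(s_i)\to p_*^{-1/2}.
\]
By \eqref{eq:rho}, $\sqrt{\mu_i}\,|s_i-z_i|$ converges to some $c_*>0$ independent of $i$. Going back to \eqref{eq:base},
\[
M^6|F_i(z)|=(c_*+o(1))\sqrt{\mu_i},\qquad i=1,\dots,5.
\]
Since $\mu_5/\mu_i=M$ for $i\le4$, we conclude that $|F_5(z)|/\sum_{i\le4}|F_i(z)|\to\infty$. This contradicts Lemma \ref{lem:discrete}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}, item 1]
Take $\bar p=p$, $M\ge M_0$ and any admissible lengths, and suppose that $u\ge0$ is a bound-state. By \eqref{eq:rho}, $u''\le1$ on each edge. Thus, on a compact edge starting at a knot $v$,
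\begin{equation}\label{eq:taylor}
0\le u_\kappa(x)\le u(v)+u_\kappa'(0)x+\tfrac12x^2\le3+u_\kappa'(0)x.
\end{equation}
On a link, this gives $u_\kappa'(0)\ge-3/\ell_\kappa\ge-3m(v)$. On a pendant, $u_\kappa'(0)\ge-\ell_\kappa$, and the pendants at $v$ have total length at most $2m(v)$. On the half-line, $u_h'(0)\ge-1$. By the Kirchhoff condition, every outgoing derivative at $v$ is at most $15m(v)$.

By inspection, each compact edge has an endpoint $v$ which is a knot with $m(v)\ell_\kappa\le3$. Hence \eqref{eq:taylor} gives $u\le48$ on $\Kcal$, contradicting Proposition \ref{prop:bounded}. So every bound-state changes sign.

Finally, choose the nominal lengths. By Lemma \ref{lem:pendant} (rescaled), a pendant carries a nonzero solution that vanishes at the knot and has zero derivative at the tip. As in \cite{ACT}, we place it on one pendant, place its opposite on another pendant at the same knot, and extend by zero. This is a bound-state, so action ground-states exist by Theorem \ref{thm:levels}.
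\end{proof}

\subsection{Nonexistence of bound-states of large amplitude for $p$ close to $2$}

In this subsection, $2<p\le9/4$, and all constants are absolute. A solution of large amplitude on a short edge almost satisfies Dirichlet conditions at the knots, so its slope is close to one of a sparse sequence of values. We show that, for most lengths, these values cannot be balanced at a knot. The influence of arithmetic properties of the lengths on oscillating bound-states was observed in \cite{NRS} for the double-bridge graph.

For $k>0$, let
\[
a(k)=\big(1+(p-2)k^2\big)^{\frac1{p-2}},\qquad\text{so that }q(a(k))=k^2.
\]
Note that $a(k)$ increases to $e^{k^2}$ as $p$ decreases to $2$. For $k\ge2$, the solution of $-u''=g(u)$ on $\R$ with maximum $a(k)$ is periodic and changes sign. Let $b(k)$ be the value of $|u'|$ at its zeros, and $T(k)$ the distance between consecutive zeros.

\begin{lemma}\label{lem:period}
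For $k\ge2$,
\[
c\le kT(k)\le C,\qquad1\le-\frac{kT'(k)}{T(k)}\le2,\qquad1\le\frac{kb'(k)}{b(k)}\le3k^2,\qquad b(k)\ge a(k)\ge\frac{k^8}{256}.
\]
\end{lemma}

\begin{proof}
We have $b=\sqrt{2G(a)}=a\sqrt{(2k^2-1)/p}$ and $a\ge(1+k^2/4)^4$. Together with
\[
\frac{kb'}b=\frac{2k^2}{1+(p-2)k^2}+\frac{2k^2}{2k^2-1},
\]
this proves the claims on $b$. The identity $q(at)=t^{p-2}q(a)+q(t)$ gives $G(as)/a^2=k^2s^p/p+G(s)$ for $s\ge0$. Hence
\[
T(k)=2\int_0^1Q^{-1/2}\,ds,\qquad Q:=\frac{2G(a)-2G(as)}{a^2}=\frac{2k^2}p(1-s^p)-2\big(G(s)-G(1)\big).
\]
Since $s-1\le g(s)\le0$ on $[0,1]$, we have $0\le2(G(s)-G(1))\le(1-s)^2\le1-s^p$. Therefore
\begin{equation}\label{eq:Q}
\frac{k^2}p(1-s^p)\le Q\le\frac{2k^2}p(1-s^p),\qquad2Q\le k\,\partial_kQ\le4Q,
\end{equation}
and the claims on $T$ follow.
\end{proof}

Set $L_\kappa=\ell_\kappa$ for links and $L_\kappa=2\ell_\kappa$ for pendants, and let $L^0_\kappa\le1/M$ be the corresponding nominal values. For $M$ large and every integer $n\ge1$, define
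\[
k_{\kappa,n}=T^{-1}(L_\kappa/n),\qquad b_{\kappa,\pm n}=\pm b(k_{\kappa,n}),\qquad b_{\kappa,0}=0.
\]
These numbers depend on the lengths only through $\ell_\kappa$. By Lemma \ref{lem:period}, $k_{\kappa,n}$ is comparable to $n/L^0_\kappa$. Given a knot $v$ and a nonzero family of integers $\mathbf n=(n_\kappa)$, indexed by the compact edges at $v$, put
\[
K(\mathbf n)=\Big\lceil\max_\kappa|n_\kappa|/L^0_\kappa\Big\rceil\ge M.
\]

\begin{lemma}\label{lem:resonance}
Let $M$ be large and the lengths admissible. If $\G_M$ has a bound-state with $\|u\|_{L^\infty(\Kcal)}>60$, then there exist a knot $v$ and $\mathbf n\neq0$ such that
\begin{equation}\label{eq:res}
\Big|\sum_\kappa b_{\kappa,n_\kappa}\Big|\le K(\mathbf n)^{21}.
\end{equation}
\end{lemma}

\begin{proof}
Call a compact edge \emph{high} if $|u|>60$ somewhere on it. Let $\kappa$ be high and, if it is a pendant, reflect $u_\kappa$ evenly across the tip. We obtain a solution on $[0,L_\kappa]$ with $|u|<2$ at both ends. The maximum of $|u|$ is interior and equals $a(k)$ for some $k$, with $k^2\ge\log60>4$. Since $|u|$ passes from $a(k)/2$ to $a(k)$, \eqref{eq:Q} gives
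\[
L_\kappa\ge\int_{1/2}^1Q^{-1/2}\,ds\ge\frac1{2k}.
\]
In particular $k\ge M/4$. Writing $b=b(k)$, Lemma \ref{lem:period} shows that $k^3/b$ is small when $M$ is large.

Extend the solution to $\R$. Wherever $|u|\le2$, we have $(u')^2=b^2-2G(u)$, hence $|u'|=b+O(1)$. Each end of $[0,L_\kappa]$ is therefore within $O(1/b)$ of a zero. It follows that $L_\kappa=nT(k)+O(1/b)$ for some integer $n$, that is, $nT(k)/L_\kappa=1+O(k/b)$. So $n\ge1$, and Lemma \ref{lem:period} gives successively
\[
\log\frac{T(k)}{T(k_{\kappa,n})}=O\Big(\frac kb\Big),\qquad\log\frac k{k_{\kappa,n}}=O\Big(\frac kb\Big),\qquad\log\frac b{b_{\kappa,n}}=O\Big(\frac{k^3}b\Big).
\]
Thus, at both ends, $|u'|=b_{\kappa,n}+O(k^3)=b_{\kappa,n}+O\big((n/L^0_\kappa)^3\big)$.

Let $v$ be a knot lying on a high edge. For each high edge at $v$, take $n_\kappa=\pm n$, according to the sign of the outgoing derivative. On the other compact edges at $v$, we have $|u'|=O(1/\ell_\kappa)=O(M^7)$, and we take $n_\kappa=0$. With $K=K(\mathbf n)\ge M$, the Kirchhoff condition at $v$ gives
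\[
\Big|\sum_\kappa b_{\kappa,n_\kappa}\Big|\le CM^{13}(K^3+M^7)\le2CK^{20}\le K^{21}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}, item 2]
Choose the lengths independently and uniformly in their admissible intervals. We estimate the probability that \eqref{eq:res} holds for some $v$ and $\mathbf n$.

\smallbreak
\noindent\textit{Step 1. A single relation.} Fix $v$ and $\mathbf n\ne0$. Let $K=K(\mathbf n)$, and let $\kappa$ maximize $|n_\kappa|/L_\kappa^0$. Then $k:=k_{\kappa,|n_\kappa|}\ge cK$. Freeze all lengths except $\ell_\kappa$. By Lemma \ref{lem:period}, $b_{\kappa,n_\kappa}$ is monotone in $\ell_\kappa$, with
\[
\ell_\kappa\Big|\frac{\partial b_{\kappa,n_\kappa}}{\partial\ell_\kappa}\Big|=b'(k)\frac{T(k)}{|T'(k)|}\ge\frac{b(k)}2\ge\frac{a(cK)}2.
\]
So \eqref{eq:res} confines $\ell_\kappa$ to an interval of length at most $8\ell^0_\kappa K^{21}/a(cK)$. Its probability is therefore at most $8M^7K^{21}/a(cK)\le8K^{28}/a(cK)$.

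\smallbreak
\noindent\textit{Step 2. Counting the relations.} Fix $v$ and $K$. If $K(\mathbf n)=K$, then $|n_\kappa|\le K$ for all $\kappa$. If $K<M^7/2$, then $n_\kappa=0$ on all pendants, and at most four entries are free. If $K\ge M^7/2$, the number of entries is at most $8M^{13}\le32K^{13/7}$. In both cases, there are at most $(2K+1)^{d(K)}$ choices of $\mathbf n$, where
\[
d(K)=\min\{8M^{13},\,32K^{13/7}\}.
\]

\noindent\textit{Step 3. Conclusion.} Summing over the ten knots, the probability in question is at most
\[
\Sigma(M,p)=80\sum_{K\ge M}K^{28}(2K+1)^{d(K)}\big(1+(p-2)c^2K^2\big)^{-\frac1{p-2}}.
\]
For fixed $M$, the exponent $d(K)$ is bounded, so the series converges when $p$ is close to $2$. Its terms decrease as $p$ decreases to $2$. By dominated convergence,
\[
\lim_{p\to2^+}\Sigma(M,p)\le80\sum_{K\ge M}K^{28}(2K+1)^{32K^{13/7}}e^{-c^2K^2}.
\]
Since $13/7<2$, the right-hand side is the tail of a convergent series whose terms do not depend on $M$.

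Fix $M$ so large that this tail is less than $1/2$, and that Lemma \ref{lem:resonance} and Proposition \ref{prop:bounded} (with $\bar p=9/4$) apply. There is then $p_0\in(2,9/4]$ such that $\Sigma(M,p)<1/2$ for all $p\in(2,p_0)$. For each such $p$, with probability at least $1/2$, none of the relations \eqref{eq:res} holds. For these lengths, Lemma \ref{lem:resonance} excludes bound-states with $\|u\|_{L^\infty(\Kcal)}>60$, and Proposition \ref{prop:bounded} excludes all the others.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AST} R. Adami, E. Serra and P. Tilli. NLS ground states on graphs. \emph{Calc. Var. Partial Differential Equations}, 54:743--761, 2015.

\bibitem{ASTmult} R. Adami, E. Serra and P. Tilli. Multiple positive bound states for the subcritical NLS equation on metric graphs. \emph{Calc. Var. Partial Differential Equations}, 58, Paper No. 5, 2019.

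\bibitem{ACT-T} F. Agostinho, S. Correia and H. Tavares. Classification and stability of positive solutions to the NLS equation on the $\mathcal T$-metric graph. arXiv:2306.13521, 2023.

\bibitem{ACT} F. Agostinho, S. Correia and H. Tavares. A comprehensive study of bound-states for the nonlinear Schr\"odinger equation on single-knot metric graphs. arXiv:2502.14097, 2025.

\bibitem{BMP} G. Berkolaiko, J. L. Marzuola and D. E. Pelinovsky. Edge-localized states on quantum graphs in the limit of large mass. arXiv:1910.03449, 2019.

\bibitem{BBGV} D. Bonheure, V. Bouchez, C. Grumiau and J. Van Schaftingen. Asymptotics and symmetries of least energy nodal solutions of Lane--Emden problems with slow growth. \emph{Commun. Contemp. Math.}, 10:609--631, 2008.

\bibitem{Colbrook} M. J. Colbrook. Finiteness and exponential growth of full graph $p$-spectra. arXiv:2609.20291, 2026.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz. Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems. \emph{Arch. Rational Mech. Anal.}, 58:207--218, 1975.

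\bibitem{DDGS} C. De Coster, S. Dovetta, D. Galant and E. Serra. On the notion of ground state for nonlinear Schr\"odinger equations on metric graphs. \emph{Calc. Var. Partial Differential Equations}, 62, Paper No. 159, 2023.

\bibitem{DDGST} C. De Coster, S. Dovetta, D. Galant, E. Serra and C. Troestler. Constant sign and sign changing NLS ground states on noncompact metric graphs. \emph{Anal. PDE}, 19:203--240, 2026.

\bibitem{DMM} L. van den Dries, A. Macintyre and D. Marker. The elementary theory of restricted analytic fields with exponentiation. \emph{Ann. of Math.}, 140:183--205, 1994.

\bibitem{DM} L. van den Dries and C. Miller. On the real exponential field with restricted analytic functions. \emph{Israel J. Math.}, 85:19--56, 1994.

\bibitem{Kurdyka} K. Kurdyka. On gradients of functions definable in o-minimal structures. \emph{Ann. Inst. Fourier}, 48:769--783, 1998.

\bibitem{NRS} D. Noja, S. Rolando and S. Secchi. Standing waves for the NLS on the double-bridge graph and a rational-irrational dichotomy. \emph{J. Differential Equations}, 266:147--178, 2019.

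\bibitem{ST} E. Serra and L. Tentarelli. On the lack of bound states for certain NLS equations on metric graphs. \emph{Nonlinear Anal.}, 145:68--82, 2016.

\end{thebibliography}

\end{document}
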